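\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\D{\Delta}
\def\l{\lambda}
\def\k{\kappa}
\def\eps{\varepsilon}
\def\g{\mathfrak g}
\def\cur{\mathfrak C}
\def\DD{\mathbb D}
\def\E{\mathcal E}
\def\O{\mathcal O}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Positivity of Macdonald polynomials]
{Demazure modules and two-parameter positivity of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Harnack inequality for the graded multiplicities of level one
affine Demazure modules. We deduce that the positivity of the expansion of
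Macdonald polynomials in Weyl characters, known at $t=0$, persists on an open
set of parameters $(q,t)$ which is independent of the weight. Near $q=0$ we
prove a similar theorem for the inverse expansion and for its nonsymmetric
refinement.
\end{abstract}
\maketitle

\section*{Introduction}

The Macdonald polynomials $P_\l(q,t)$ of a root system $R$ and the Weyl
characters $\chi_\l$ are two bases of the same ring, both indexed by dominant
weights. Write
$$
P_\l(q,t)=\sum_{\nu\leq\l}K_{\l\nu}(q,t)\,\chi_\nu ,\qquad t=(t_s,t_l).
$$
Representation theory determines the signs in this change of basis when one
of the parameters vanishes:
\begin{enumerate}
\item if $t=0$, then $d_{\l\nu}(q):=K_{\l\nu}(q,0)$ is the graded multiplicity
of a simple module in a level one affine Demazure module, by Sanderson
\cite{sa} in type $A$ and by Ion \cite{i1} for all simply laced or twisted
affine root systems;
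\item if $q=0$ and $t_s=t_l$, then the entries of the inverse matrix are
renormalized Kazhdan--Lusztig polynomials, by Lusztig \cite{lu} and Kato
\cite{ka}.
\end{enumerate}

When both parameters are nonzero the signs vary. In type $A_n$ the formula for
one-row Macdonald polynomials \cite[Ch.~VI]{m1} gives
\begin{equation}\label{example}
K_{(n+1)\omega_1,0}(q,t)=\prod_{j=1}^n\frac{q^j-t}{1-q^jt}\ ,
\end{equation}
which is negative for $0<q^n<t<q^{n-1}$. Haglund conjectured that positivity
holds along the curves $t=q^k$. Precisely, for a positive integer $k$ the Schur
coefficients of $J_\l(q,q^k)/(1-q)^{|\l|}$, where $J_\l$ is the integral form,
should belong to $\mathbb N[q]$; see \cite{ahw,hkoy}. Special shapes were
treated by Yoo \cite{y1,y2} and by Bhattacharya \cite{bh}. Anshelevich and
Huang \cite{ah} proved nonnegativity for all shapes at $k=2$, $q=1$.

For a single weight, Ion's positivity extends to small $t$ by continuity. The
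question is whether it extends for all weights at once. The obstacle is that
$d_{\l\nu}(q)$ can be exponentially small in $\l$, so no bound on the absolute
size of a perturbation is sufficient. We overcome it by comparing the
multiplicities of different Demazure modules. Throughout, $R$ is any reduced
irreducible root system, and the polynomials are those of the simply laced or
twisted affine root system over $R$, as in \cite{i1}. The notation is explained
in Section \ref{prelim}.

\begin{state}\label{harnack}
There is an integer $B\geq1$, depending only on $R$, such that
$$
d_{\l\nu}(q)\ \geq\ \bigl(q(1-q)\bigr)^{B\hgt(\l-\mu)}\,d_{\mu\nu}(q)
$$
for all $0<q<1$ and all dominant weights $\l,\mu,\nu$ with $\mu\leq\l$.
\end{state}

The inclusion of one Demazure module in another gives such an inequality with
the factor $q^{((\l,\l)-(\mu,\mu))/2}$, which can tend to zero while
$\l-\mu$ stays fixed. The factor in Theorem \ref{harnack} depends only on
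$\l-\mu$. This yields our main result.

\begin{state}\label{main}
There is an integer $A$, depending only on $R$, with the following property.
Let $0<q<1$, and let $t_s,t_l$ be real numbers such that
$$
\tau:=\max(|t_s|,|t_l|)\leq q^A(1-q)^A .
$$
Then every $P_\l(q,t)$ is a positive combination of Weyl characters. More
precisely, for all dominant weights $\nu\leq\l$ we have $d_{\l\nu}(q)>0$ and
$$
\left|\frac{K_{\l\nu}(q,t)}{d_{\l\nu}(q)}-1\right|
\ \leq\ \frac{\tau}{2\,q^A(1-q)^A}\ .
$$
\end{state}

The parameters $t_s,t_l$ may be unequal, and they may be negative. The
dependence on $R$ is necessary, since \eqref{example} forces $A\geq n$ in type
$A_n$. To our knowledge, positivity of all the $P_\l$ on an open set of
parameters was not known in general rank, even in type $A$.

For a fixed root system and a fixed $q\in(0,1)$, the theorem shows that all the
polynomials $P_\l(q,q^k)$ are positive combinations of characters, with
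finitely many exceptional values of $k$. We do not prove Haglund's conjecture.
Our method concerns values at real $q$ and not coefficients in $q$, and it
reaches neither small $k$ nor the limit $q\to1$ at fixed $k$.

The second specialization is stable in the same sense. Here the region is
explicit, and the statement holds for the nonsymmetric polynomials $E_\mu(q,t)$
as well. Let $h$ be the Coxeter number. For $0<t<1$ and $0\leq q<t^{h-1}$ put
$$
Z(q,t)=\prod_{\a>0}
\frac{(q_\a t^{\hgt\a};q_\a)_\infty\,(q_\a t^{1-\hgt\a};q_\a)_\infty}
{(q_\a t^{\hgt\a-1};q_\a)_\infty\,(q_\a t^{-\hgt\a};q_\a)_\infty}\ .
$$
We have $Z(0,t)=1$. If $R$ is simply laced with exponents $e_1,\dots,e_n$, the
product telescopes to $\prod_i(qt^{e_i};q)_\infty/(qt^{-e_i};q)_\infty$. Let
$C_\l$ be the Kazhdan--Lusztig basis of the polynomial representation and
$\preceq$ the Bruhat order on weights (Section \ref{nonsym}).

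\begin{state}\label{dual}
Suppose that $t_s=t_l=t\in(0,1)$, $0\leq q<t^{h-1}$ and $Z(q,t)<2$. For any
weight $\l$, the coefficients in
$C_\l=\sum_{\mu\preceq\l}k_{\l\mu}(q,t)E_\mu(q,t)$ satisfy
$$
0<\bigl(2-Z(q,t)\bigr)\,k_{\l\mu}(0,t)\ \leq\ k_{\l\mu}(q,t)\ \leq\
k_{\l\mu}(0,t).
$$
For dominant $\mu\leq\l$, the coefficient of $P_\mu(q,t)$ in $\chi_\l$
satisfies the same inequalities.
\end{state}

The proof of Theorem \ref{harnack} uses two known constructions. One is the
fusion filtration of Feigin and Loktev \cite{fel}. The other is the ring formed
by the duals of the global Weyl modules, which appears in the geometry of
semi-infinite flag varieties \cite{bf,kat}. We combine them with a classical
device of invariant theory, a nonvanishing determinant of covariants. Theorem
\ref{dual} builds on Ion's identification of the $E_\mu(0,t)$ with a standard
basis \cite{i2} and on the monotonicity theorem of Braden and MacPherson
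\cite{bm}.

\section{Preliminaries}\label{prelim}

\subsection{Macdonald polynomials}
Let $R$ have simple roots $\a_1,\dots,\a_n$, fundamental weights
$\omega_1,\dots,\omega_n$, weight lattice $P$ and Weyl group $W$. Short roots
have $(\a,\a)=2$, and in the simply laced case all roots are short. We denote
by $\theta$ the highest root and by $\vartheta$ the highest short root. For
$\l\in P$ put $\l_i=(\l,\a_i^\vee)$. We write $\mu\leq\l$ if $\l-\mu$ is a sum
of positive roots. The height $\hgt$ is the linear function equal to $1$ on the
simple roots, so that $\hgt\theta=h-1$.

Put $q_\a=q^{(\a,\a)/2}$, and let $t_\a$ be $t_s$ or $t_l$ according to the
length of $\a$. We use the notation $(x;q)_m=\prod_{0\leq j<m}(1-xq^j)$. The
elements of $\mathbb R[P]$ are functions on the compact torus $T$ with
character lattice $P$. For $0\leq q<1$ and $t_s,t_l\in(-1,1)$ set
$$
\D(q,t)=\prod_{\a\in R}\frac{(e^\a;q_\a)_\infty}{(t_\a e^\a;q_\a)_\infty}\ ,
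\qquad
\<f,g\>_{q,t}=\frac1{|W|}\int_T f\,\overline g\,\D(q,t).
$$
This scalar product is positive definite. For dominant $\l$, the polynomial
$P_\l(q,t)$ is the element of $\chi_\l+\sum_{\mu<\l}\mathbb R\chi_\mu$ which is
orthogonal to all $\chi_\mu$ with $\mu<\l$. Our $q,t$ are the inverses of the
parameters of \cite{i1}, where antidominant weights are used as indices.

We need Macdonald's norm and evaluation formulas, proved by Cherednik
\cite{c1,c2}; see also \cite[Ch.~5]{m2}. Let $t_s=t_l=t\in(0,1)$. For a root
$\a$ put
$$
u_\a(\l)=q^{(\l,\a)}t^{\hgt\a},
$$
and let $\ev$ be the specialization $e^\mu\mapsto t^{\hgt\mu}$. The $P_\l(q,t)$
are pairwise orthogonal. With $u=u_\a(\l)$ and $b=\hgt\a$ in the factor indexed
by $\a$, we have
\begin{align}
N_\l(q,t):=\<P_\l,P_\l\>_{q,t}&=\prod_{\a>0}
\frac{(u;q_\a)_\infty\,(q_\a u;q_\a)_\infty}
{(tu;q_\a)_\infty\,(q_\a u/t;q_\a)_\infty}\ ,\label{norm}\\
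\ev P_\l(q,t)&=t^{-\hgt\l}\prod_{\a>0}
\frac{(t^{b+1};q_\a)_\infty\,(u;q_\a)_\infty}
{(t^{b};q_\a)_\infty\,(tu;q_\a)_\infty}\ .\label{eval}
\end{align}
Letting $t\to0$, we find that the $P_\l(q,0)$ are pairwise orthogonal and that
\begin{equation}\label{norm0}
N_\l(q,0)=N_0(q,0)\,(q)_\l\ ,\qquad
(q)_\l:=\prod_{i=1}^n(q_{\a_i};q_{\a_i})_{\l_i}\ .
\end{equation}
Each of the $\sum_i\l_i$ factors of $(q)_\l$ lies between $1-q$ and $1$. Hence
\begin{equation}\label{ratio}
(q)_\mu/(q)_\l\leq(1-q)^{-\sum_i|\l_i-\mu_i|}\ .
\end{equation}

\subsection{Weyl modules and Demazure modules}
Let $\g$ be the complex simple Lie algebra with root system $R$ and let $V_\nu$
be its simple module with character $\chi_\nu$. Multiplicities are denoted by
$[M:V_\nu]$ for modules and by $[f:\chi_\nu]$ for characters.

Put $r=(\theta,\theta)/2$. Then $\g$ is the fixed subalgebra of a diagram
automorphism $\sigma$ of order $r$ of a simply laced algebra $\tilde\g$, where
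$\tilde\g$ is not of type $A_{2m}$ if $r=2$. Let $\sigma$ multiply $z$ by a
primitive $r$-th root of unity. The current algebra
$$
\cur=(\tilde\g\otimes\mathbb C[z])^\sigma
$$
is a Lie algebra over $\mathbb C[z^r]$. It is graded by the degree in $z$, and
its part of degree zero is $\g$. Write $\cur=\cur^-\oplus\cur^0\oplus\cur^+$
for the decomposition into negative, zero and positive weight spaces, and $U$
for the enveloping algebra of $\cur$.

Let $\l$ be dominant. The {\sl global Weyl module} $\DD(\l)$ is the graded
$\cur$-module generated by a vector $v_\l$ of weight $\l$ and degree zero, with
the relations
$$
\cur^+v_\l=0,\qquad f_i^{\l_i+1}v_\l=0\quad(1\leq i\leq n),
$$
where $f_i\in\g$ are the Chevalley generators of weight $-\a_i$. The {\sl local
Weyl module} $D(\l)$ is the quotient in which $v_\l$ is also killed by the
elements of $\cur^0$ of positive degree. In graded characters, $q$ records the
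degree. We use the following known facts.

\begin{Thm}\label{known}
Let $\l,\k,\eta$ be dominant weights.
\begin{enumerate}
\item[(i)] $D(\l)$ is a $\g$-stable level one Demazure module, and
$\ch D(\l)=P_\l(q,0)$.
\item[(ii)] $\ch\DD(\l)=P_\l(q,0)/(q)_\l$.
\item[(iii)] $\dim D(\k+\eta)=\dim D(\k)\cdot\dim D(\eta)$.
\item[(iv)] $\DD(\l)$ has a quotient $M(\l)$, not graded in general, which is
isomorphic to $D(\l)$ as a $\g$-module and is killed by $(z^r-1)^N\cur$ for
some $N$.
\end{enumerate}
\end{Thm}

The identification with Demazure modules and part (iii) are proved in \cite{fl}
for $r=1$ and in \cite{fk} for $r>1$. The character in (i) is then given by
\cite[Theorems 1 and 4.2]{i1}. For (ii) see \cite[Section 4]{ci}. If $r=1$, the
module in (iv) is the pullback of $D(\l)$ under $z\mapsto z+1$. If $r>1$, it is
the restriction to $\cur$ of a local Weyl module of
$\tilde\g\otimes\mathbb C[z]$ supported at $z=1$; by \cite{fk} the associated
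graded module of this restriction is $D(\l)$.

Demazure modules increase along the Bruhat order, and on the $\g$-stable ones
this order is the order $\leq$ on highest weights. Thus (i) implies
\begin{equation}\label{occurs}
[D(\eta):V_\xi]>0\qquad\text{for all dominant }\xi\leq\eta .
\end{equation}

\section{Two estimates for Demazure modules}

We compare $D(\k+\eta)$ with $D(\k)$ from above and from below. The weight
$\eta$ is fixed, and the estimates have to be uniform in $\k$. Both use the
following standard fact.

\begin{Lm}\label{cyclic}
For $1\leq j\leq m$ let $M_j=Ux_j$ be a cyclic module killed by $p_j\cur$,
where $p_1,\dots,p_m\in\mathbb C[z^r]$ are pairwise coprime. Then
$x_1\otimes\dots\otimes x_m$ generates $M_1\otimes\dots\otimes M_m$.
\end{Lm}
\begin{proof}
By the Chinese remainder theorem, $\cur$ maps onto $\bigoplus_j\cur/p_j\cur$.
Therefore $U$ maps onto the tensor product of the enveloping algebras of the
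$\cur/p_j\cur$.
\end{proof}

\subsection{The upper estimate}

\begin{Prop}\label{upper}
For dominant weights $\k,\eta,\nu$ and $0<q<1$ we have
$$
d_{\k+\eta,\nu}(q)\leq\sum_{\xi\leq\eta}d_{\eta\xi}(1)\,
[P_\k(q,0)\chi_\xi:\chi_\nu].
$$
\end{Prop}
\begin{proof}
The module $D(\k)$ is graded and finite dimensional, so it is killed by
$z^{rN}\cur$ for large $N$. By Lemma \ref{cyclic}, the module
$X=D(\k)\otimes M(\eta)$ is generated by the tensor product $x$ of the two
generators. Filter $X$ by the $\g$-submodules $F_j=U_{\leq j}\,x$, where
$U_{\leq j}$ is the part of $U$ of degree at most $j$ in $z$.

The vector $x$ satisfies the relations of $\DD(\k+\eta)$. It spans its weight
space, so $\cur^0x\subset F_0$. Hence the associated graded module of $X$ is a
quotient of $D(\k+\eta)$. By Theorem \ref{known} (iii) and (iv) the two modules
have the same dimension, so they are isomorphic.

The coproduct of $U$ preserves the degree, and therefore
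$F_j\subset D(\k)_{\leq j}\otimes M(\eta)$. It follows that
$$
\sum_{i\leq j}[D(\k+\eta)_i:V_\nu]=[F_j:V_\nu]\leq
\sum_{i\leq j}[D(\k)_i\otimes M(\eta):V_\nu].
$$
Multiply by $(1-q)q^j$ and sum over $j\geq0$. The left side becomes
$d_{\k+\eta,\nu}(q)$. The right side becomes the stated sum, because the
character of $M(\eta)$ is $\sum_\xi d_{\eta\xi}(1)\chi_\xi$.
\end{proof}

\subsection{The lower estimate}
The coproduct makes the full dual $U^*$ a commutative algebra. By the
Poincar\'e--Birkhoff--Witt theorem it is a ring of formal power series, in
variables dual to a basis of $\cur$. In particular it is an {\sl integral
domain}.

We identify a linear form $f$ on $\DD(\l)$ with the element $u\mapsto f(uv_\l)$
of $U^*$. This is injective because $v_\l$ is a generator. The vector
$v_\k\otimes v_\eta$ satisfies the relations of $v_{\k+\eta}$, so there is a
homomorphism of graded modules
$$
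\DD(\k+\eta)\longrightarrow\DD(\k)\otimes\DD(\eta),\qquad
v_{\k+\eta}\longmapsto v_\k\otimes v_\eta .
$$
Its transpose is the multiplication of $U^*$. Thus multiplication restricts to
$\g$-equivariant maps
\begin{equation}\label{mult}
\DD(\k)_i^*\otimes\DD(\eta)_j^*\longrightarrow\DD(\k+\eta)_{i+j}^*\ .
\end{equation}

\begin{Lm}\label{det}
Let $\xi\leq\eta$ be dominant and let $y_1,\dots,y_m$ be a basis of $V_\xi^*$.
There are integers $a_1,\dots,a_m\geq0$ and $\g$-equivariant maps
$\phi_j:V_\xi^*\to\DD(\eta)_{a_j}^*$ such that
$$
\det\bigl(\phi_j(y_i)\bigr)_{1\leq i,j\leq m}\neq0\qquad\text{in }U^*.
$$
\end{Lm}
\begin{proof}
For $1\leq j\leq m$ let $M_j$ be the pullback of $M(\eta)$ under the
automorphism $z\mapsto jz$ of $\cur$. The relations of $\DD(\eta)$ are
homogeneous, so $M_j$ is again a quotient of $\DD(\eta)$. It is killed by
$(z^r-j^r)^N\cur$. By Lemma \ref{cyclic}, the submodule $Uv_\eta^{\otimes m}$
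of $\DD(\eta)^{\otimes m}$ maps onto $M_1\otimes\dots\otimes M_m$.

By \eqref{occurs} we can choose $\g$-equivariant surjections $M_j\to V_\xi$.
Let $\pi_j:\DD(\eta)\to V_\xi$ be the composite maps. Then
$\pi_1\otimes\dots\otimes\pi_m$ maps $Uv_\eta^{\otimes m}$ onto
$V_\xi^{\otimes m}$. The linear form
$$
Y=\sum_{w\in S_m}\operatorname{sgn}(w)\,y_{w(1)}\otimes\dots\otimes y_{w(m)}
$$
on $V_\xi^{\otimes m}$ is nonzero. Hence there is $u\in U$ with
$$
Y\bigl((\pi_1\otimes\dots\otimes\pi_m)(uv_\eta^{\otimes m})\bigr)\neq0 .
$$
Write $\pi_j=\sum_a\pi_{j,a}$, where $\pi_{j,a}$ agrees with $\pi_j$ in degree
$a$ and vanishes in the other degrees. Each $\pi_{j,a}$ is $\g$-equivariant.
For our fixed $u$ the last expression expands into a finite sum, so it stays
nonzero when the $\pi_j$ are replaced by suitable components $\pi_{j,a_j}$. Put
$\phi_j(y)=y\circ\pi_{j,a_j}$. The resulting nonzero number is the value of
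$\det(\phi_j(y_i))$ at $u$.
\end{proof}

\begin{Prop}\label{lower}
Let $\xi\leq\eta$ be dominant and let $a_1,\dots,a_m$ be as in Lemma
\ref{det}. For all dominant $\k,\nu$ and $0<q<1$ we have
$$
[P_\k(q,0)\chi_\xi:\chi_\nu]\leq
\frac{q^{-a_1}+\dots+q^{-a_m}}{(1-q)^{\eta_1+\dots+\eta_n}}\ d_{\k+\eta,\nu}(q).
$$
\end{Prop}
\begin{proof}
For each $e\geq0$, formula \eqref{mult} gives a $\g$-equivariant map
$$
\DD(\k)_e^*\otimes V_\xi^*\longrightarrow
\bigoplus_{j=1}^m\DD(\k+\eta)_{e+a_j}^*\ ,\qquad
\sum_ig_i\otimes y_i\longmapsto\Bigl(\sum_ig_i\,\phi_j(y_i)\Bigr)_j\ .
$$
If $\sum_ig_i\otimes y_i$ is in the kernel, then by Cramer's rule each $g_i$ is
annihilated by the determinant of Lemma \ref{det}. Since $U^*$ is an integral
domain, the map is injective. Passing to duals, we obtain
$$
[\DD(\k)_e\otimes V_\xi:V_\nu]\leq\sum_{j=1}^m[\DD(\k+\eta)_{e+a_j}:V_\nu].
$$
Multiply by $q^e$ and sum over $e$. By Theorem \ref{known} (ii),
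$$
\frac{[P_\k(q,0)\chi_\xi:\chi_\nu]}{(q)_\k}\leq
(q^{-a_1}+\dots+q^{-a_m})\,\frac{d_{\k+\eta,\nu}(q)}{(q)_{\k+\eta}}\ .
$$
It remains to apply \eqref{ratio}.
\end{proof}

\section{Nonsymmetric Macdonald polynomials}\label{nonsym}

This section is needed only for Theorem \ref{dual}. We assume
$t_s=t_l=t\in(0,1)$ and $0\leq q<t^{h-1}$, and we put $p=t^{-1}$.

\subsection{The standard basis and the recursion}
The affine Weyl group acts on $P$. It is generated by the simple reflections
$s_1,\dots,s_n$ and by $s_0:\mu\mapsto s_\vartheta\mu+\vartheta$. The set $\O$
consisting of zero and the dominant minuscule weights meets each orbit once.
For $\mu\in P$ let $\tilde\mu\in\O$ represent its orbit. Let $w_\mu$ and
$w^\mu$ be the shortest and the longest element taking $\tilde\mu$ to $\mu$. We
write $\mu\preceq\l$ if $\tilde\mu=\tilde\l$ and $w_\mu\leq w_\l$ in the Bruhat
order. The dominant and antidominant elements of $W\mu$ are $\mu_+$ and
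$\mu_-$.

Define operators on $\mathbb R[P]$ by
$$
H_i=p\,s_i+\frac{p-1}{1-e^{-\a_i}}\,(1-s_i)\quad(1\leq i\leq n),\qquad
H_0=p^{\hgt\vartheta}\,e^\vartheta H_{s_\vartheta}^{-1},
$$
where $H_w$ is the product along a reduced expression of $w$. They satisfy the
braid relations and $(H_i+1)(H_i-p)=0$. The elements
$\d_\mu=t^{\hgt\tilde\mu}H_{w_\mu}e^{\tilde\mu}$ form the {\sl standard basis}
of $\mathbb R[P]$, and
\begin{equation}\label{action}
H_i\d_\mu=
\begin{cases}
\d_{s_i\mu}&\text{if }s_i\mu\succ\mu,\\
p\,\d_\mu&\text{if }s_i\mu=\mu,\\
p\,\d_{s_i\mu}+(p-1)\d_\mu&\text{if }s_i\mu\prec\mu .
\end{cases}
\end{equation}
The {\sl Kazhdan--Lusztig basis} is $C_\l=\sum_{\mu\preceq\l}L_{\mu\l}\d_\mu$,
where $L_{\mu\l}$ is the value at $p$ of the Kazhdan--Lusztig polynomial of the
pair $(w^\mu,w^\l)$. For dominant $\l$, the formulas of Macdonald and Lusztig
read
\begin{equation}\label{satake}
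\sum_{\mu\in W\l}\d_\mu=p^{\hgt\l}P_\l(0,t),\qquad
C_{\l_-}=p^{\hgt\l}\chi_\l\ .
\end{equation}
See \cite{lu,ka,i2} for these facts. Since $p>0$, the monotonicity theorem
\cite{bm,pl} gives
\begin{equation}\label{mono}
L_{\mu\l}\geq L_{\nu\l}\geq1\qquad\text{for }\mu\preceq\nu\preceq\l .
\end{equation}

Next we recall the method of intertwiners, in the form which uses $H_0$; see
\cite{ha}, \cite{i2} or \cite{ry}. There are multiples $\E_\mu$ of the
nonsymmetric Macdonald polynomials $E_\mu(q,t)$, by positive factors independent
of $q$, with the following properties. We have $\E_\mu=\d_\mu$ for $\mu\in\O$,
we have $H_i\E_\mu=p\,\E_\mu$ if $s_i\mu=\mu$, and
\begin{equation}\label{rec}
\E_{s_i\mu}=\Bigl(H_i+\frac{(p-1)\zeta}{1-\zeta}\Bigr)\E_\mu\qquad
\text{if }s_i\mu\succ\mu .
\end{equation}
To define $\zeta$, let $v$ be the longest element of $W$ with $v\mu_+=\mu$. Then
$\zeta=u_{v^{-1}\a_i}(\mu_+)$ for $i\neq0$, and
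$\zeta=q\,u_{-v^{-1}\vartheta}(\mu_+)$ for $i=0$. In both cases the root in the
subscript is positive and $0\leq\zeta\leq qt$. Finally, for dominant $\l$ the
polynomial $P_\l(q,t)$ lies in the span of the $\E_\nu$ with $\nu\in W\l$.

\begin{Lm}\label{pos}
We have $\E_\nu=\sum_{\mu\preceq\nu}a_{\nu\mu}\d_\mu$ with $a_{\nu\nu}=1$ and
$a_{\nu\mu}\geq0$. If $q=0$, then $\E_\nu=\d_\nu$.
\end{Lm}
\begin{proof}
Apply \eqref{rec} along a reduced expression of $w_\nu$. All coefficients in
\eqref{action} and \eqref{rec} are nonnegative, and $\zeta=0$ if $q=0$.
Triangularity follows from the subword property of the Bruhat order.
\end{proof}

For dominant $\l$ define
\begin{equation}\label{Omega}
\Omega_\l=\prod_{\a>0}\ \prod_{j=1}^{(\l,\a^\vee)}
\frac{1-q_\a^jt^{\hgt\a}}{1-q_\a^jt^{\hgt\a-1}}\ .
\end{equation}
Every factor of this product is at least $1$.

\begin{Lm}\label{symm}
For dominant $\l$ we have $p^{\hgt\l}P_\l(q,t)=\sum_{\nu\in W\l}c_\nu\E_\nu$
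with $c_\nu\geq\Omega_\l^{-1}$.
\end{Lm}
\begin{proof}
Comparing the coefficients of $\d_{\l_-}$ by means of \eqref{satake}, we get
$c_{\l_-}=1$. Let $i\neq0$. The operator $H_i$ preserves the span of $\E_\nu$
and $\E_{s_i\nu}$ for each $\nu$. If $s_i\nu\succ\nu$, its $p$-eigenspace in
this plane is spanned by
$$
(H_i+1)\E_\nu=\E_{s_i\nu}+\frac{1-p\zeta}{1-\zeta}\,\E_\nu .
$$
Since $H_iP_\l=pP_\l$, we obtain $c_\nu=c_{s_i\nu}(1-p\zeta)/(1-\zeta)$. Now
ascend from $\nu$ to $\l_-$ by simple reflections. At each step $v$ is replaced
by the longer element $s_iv$. The successive values of $\zeta$ are therefore
$u_\a(\l)$ for distinct positive roots $\a$ with $(\l,\a)>0$. Hence $c_\nu^{-1}$
is a product of some of the factors of \eqref{Omega} with $j=(\l,\a^\vee)$.
\end{proof}

\subsection{A summation formula}
For dominant $\l,\mu$ define $b_{\l\mu}$ by
$$
p^{\hgt\l}P_\l(q,t)=\sum_{\mu}b_{\l\mu}\,p^{\hgt\mu}P_\mu(0,t).
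$$
By \eqref{satake} and the last two lemmas, for every weight $\mu$ we have
\begin{equation}\label{ba}
b_{\l\mu_+}=\sum_{\nu\in W\l}c_\nu a_{\nu\mu}\ \geq\
\Omega_\l^{-1}\sum_{\nu\in W\l}a_{\nu\mu}\ \geq\ 0 .
\end{equation}

\begin{Prop}\label{sum}
For dominant $\mu$ we have $\sum_\l\Omega_\l b_{\l\mu}=Z(q,t)$. Consequently,
$$
\sum_{\nu\in P}a_{\nu\mu}\leq Z(q,t)\qquad\text{for every }\mu\in P .
$$
\end{Prop}
\begin{proof}
Consider the invariant function $f=P_\mu(0,t)\,F$, where
$$
F=\frac{\D(0,t)}{\D(q,t)}=\prod_{\a\in R}
\frac{(q_\a te^\a;q_\a)_\infty}{(q_\a e^\a;q_\a)_\infty}\ .
$$
We have $\<f,P_\l(q,t)\>_{q,t}=\<P_\mu(0,t),P_\l(q,t)\>_{0,t}$. The orthogonal
expansion of $f$ is therefore
\begin{equation}\label{expansion}
P_\mu(0,t)\,F=\sum_\l t^{\hgt(\l-\mu)}\,b_{\l\mu}\,
\frac{N_\mu(0,t)}{N_\l(q,t)}\,P_\l(q,t).
\end{equation}

We check that this series converges uniformly on $T$. By \eqref{norm}, the
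$N_\l(q,t)$ lie between two positive constants. The ratio $\D(q,t)/\D(0,0)$ is
bounded below by a positive constant, so the $K_{\l\nu}(q,t)$ are bounded and
$\sup_T|P_\l|$ grows at most polynomially in $\hgt\l$. Moreover, $P_\l$ is
orthogonal to the orbit sums of dominant weights of smaller height, and the
Fourier coefficients of the analytic function $f$ decay exponentially. Thus the
coefficients in \eqref{expansion} decay exponentially in $\hgt\l$.

Consequently \eqref{expansion} holds for each Fourier coefficient. The Fourier
coefficients of $P_\l(q,t)$ and $P_\mu(0,t)$ are nonnegative by the alcove walk
formula \cite{ry}. Those of $F$ are nonnegative by the $q$-binomial theorem, and
$b_{\l\mu}\geq0$ by \eqref{ba}. We may therefore apply $\ev$ term by term. Since
$q<t^{h-1}$, the series $\ev F$ converges, with value
$$
\ev F=\prod_{\a>0}
\frac{(q_\a t^{1+\hgt\a};q_\a)_\infty\,(q_\a t^{1-\hgt\a};q_\a)_\infty}
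{(q_\a t^{\hgt\a};q_\a)_\infty\,(q_\a t^{-\hgt\a};q_\a)_\infty}\ .
$$
Formulas \eqref{norm} and \eqref{eval} give
$$
\frac{t^{\hgt\l}\ev P_\l(q,t)}{N_\l(q,t)}=\gamma(q)\,\Omega_\l\ ,\qquad
\gamma(q)=\prod_{\a>0}
\frac{(t^{\hgt\a+1};q_\a)_\infty\,(q_\a t^{\hgt\a-1};q_\a)_\infty}
{(t^{\hgt\a};q_\a)_\infty\,(q_\a t^{\hgt\a};q_\a)_\infty}\ .
$$
This also holds at $q=0$, where $\Omega_\l=1$. Hence \eqref{expansion} becomes
$$
\gamma(0)\ev F=\gamma(q)\sum_\l\Omega_\l b_{\l\mu}\ .
$$
Cancelling factors root by root, we find $\gamma(0)\ev F/\gamma(q)=Z(q,t)$. The
last assertion follows from \eqref{ba}.
\end{proof}

\section{The positivity theorems}

In the first two proofs we write $\eps=q(1-q)$. Thus $\eps$ is at most each of
the numbers $q$, $1-q$ and $1/4$.

\subsection{Proof of Theorem \ref{harnack}}
Suppose first that $\l-\mu=\a$ is a positive root. Write $\a=\a^+-\a^-$, where
$$
\a^\pm=\sum_{i=1}^n\max\bigl(\pm(\a,\a_i^\vee),0\bigr)\,\omega_i\ .
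$$
Then $\a^-\leq\a^+$ are dominant weights, and
$$
\l=\k+\a^+,\qquad\mu=\k+\a^-,\qquad
\text{where }\k=\sum_i\min(\l_i,\mu_i)\,\omega_i\ .
$$
Proposition \ref{upper} with $\eta=\a^-$ gives
$$
d_{\mu\nu}(q)\leq\sum_{\xi\leq\a^-}d_{\a^-,\xi}(1)\,
[P_\k(q,0)\chi_\xi:\chi_\nu].
$$
Each $\xi$ in this sum satisfies $\xi\leq\a^+$, so Proposition \ref{lower}
applies to it with $\eta=\a^+$. We obtain
$$
d_{\mu\nu}(q)\leq c\,q^{-a}(1-q)^{-b}\,d_{\l\nu}(q),
$$
where the nonnegative integers $a,b,c$ depend on $\a$ but not on $\k$, $\nu$ or
$q$. There are finitely many roots. Hence there is an integer $B\geq1$ such that
$c\,q^{-a}(1-q)^{-b}\leq\eps^{-B}$ for all of them and all $0<q<1$.

In general, join $\mu$ to $\l$ by a saturated chain in the ordered set of
dominant weights. By a theorem of Stembridge \cite{st}, consecutive terms differ
by a positive root. The chain has at most $\hgt(\l-\mu)$ steps, and the theorem
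follows. \qed

\subsection{Proof of Theorem \ref{main}}
Let $B$ be as in Theorem \ref{harnack}, and put
$$
\ell=h-1,\qquad A=(B+6)\ell+1,\qquad x=\tau\,\eps^{-(B+6)\ell}.
$$
The hypothesis gives $x\leq\frac14\tau\eps^{-A}\leq\frac14$. We abbreviate
$D_\mu=P_\mu(q,0)$. By Euler's identity,
$$
G:=\frac{\D(q,t)}{\D(q,0)}=\prod_{\a\in R}\ \sum_{j\geq0}
\frac{t_\a^j\,e^{j\a}}{(q_\a;q_\a)_j}=\sum_{m\geq0}G_m\ ,
$$
where $G_m$ collects the terms of total degree $m$ in $t_s,t_l$. We have
$G_0=1$. Each $G_m$ is an invariant Laurent polynomial which is real on $T$, and
its weights are $\leq m\theta$. It is a sum of at most $|R|^m$ terms, so
\begin{equation}\label{sup}
\sup_T|G_m|\leq\Bigl(\frac{|R|\,\tau}{1-q}\Bigr)^m .
\end{equation}
Write $G_mD_\mu=\sum_\eta g^m_{\mu\eta}D_\eta$.

\begin{Lm}\label{band}
For $m\geq1$ and dominant $\mu$ we have
$$
\sum_\eta|g^m_{\mu\eta}|\,\eps^{-B\hgt(\mu-\eta)}\leq x^m .
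$$
\end{Lm}
\begin{proof}
Suppose that $g^m_{\mu\eta}\neq0$. By triangularity, $\eta\leq\mu+m\theta$.
Because $G_m$ is real,
$$
g^m_{\mu\eta}N_\eta(q,0)=\<G_mD_\mu,D_\eta\>_{q,0}=g^m_{\eta\mu}N_\mu(q,0),
$$
so that also $\mu\leq\eta+m\theta$. Write $\theta=\sum_ik_i\a_i$. The
coefficient of $\a_i$ in $\mu-\eta$ is then an integer of absolute value at most
$mk_i$, and $\sum_ik_i=\ell$. This has three consequences.

First, $\hgt(\mu-\eta)\leq m\ell$. Second, there are at most
$\prod_i(2mk_i+1)\leq3^{m\ell}\leq\eps^{-m\ell}$ possible weights $\eta$. Third,
$\sum_i|\mu_i-\eta_i|\leq5m\ell$, because $\sum_i|(\a_j,\a_i^\vee)|\leq5$ for
every $j$.

The Cauchy--Schwarz inequality, together with \eqref{norm0}, \eqref{ratio} and
\eqref{sup}, now gives
$$
|g^m_{\mu\eta}|\leq\sup_T|G_m|\,\Bigl(\frac{(q)_\mu}{(q)_\eta}\Bigr)^{1/2}
\leq\Bigl(\frac{|R|\,\tau}{1-q}\Bigr)^m(1-q)^{-5m\ell/2}
\leq\tau^m\eps^{-5m\ell}.
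$$
In the last step we used $|R|=nh\leq\ell(\ell+1)\leq4^\ell\leq\eps^{-\ell}$. We
conclude by multiplying this bound by $\eps^{-Bm\ell}$ and by the number of
terms.
\end{proof}

Fix $\l$ and write $P_\l(q,t)=\sum_{\mu\leq\l}y_\mu D_\mu$, where $y_\l=1$. For
$\eta<\l$ we have
$$
0=\<P_\l(q,t),D_\eta\>_{q,t}=\sum_{\mu\leq\l}y_\mu\<GD_\mu,D_\eta\>_{q,0}\ .
$$
The series $\sum_mG_m$ converges uniformly on $T$, and therefore
$$
y_\eta=-\sum_{\mu\leq\l}y_\mu\sum_{m\geq1}g^m_{\mu\eta}\qquad(\eta<\l).
$$
Consider the finite sum
$$
S=\sum_{\eta<\l}|y_\eta|\,\eps^{-B\hgt(\l-\eta)} .
$$
Substitute the formula for $y_\eta$ and use
$\hgt(\l-\eta)=\hgt(\l-\mu)+\hgt(\mu-\eta)$. By Lemma \ref{band},
$$
S\leq\sum_{\mu\leq\l}|y_\mu|\,\eps^{-B\hgt(\l-\mu)}\sum_{m\geq1}x^m
=(1+S)\,\frac{x}{1-x}\ .
$$
Hence $S\leq x/(1-2x)\leq2x\leq\frac12\tau\eps^{-A}$.

Finally, $K_{\l\nu}(q,t)=\sum_{\mu\leq\l}y_\mu d_{\mu\nu}(q)$, and Theorem
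\ref{harnack} gives
$$
|K_{\l\nu}(q,t)-d_{\l\nu}(q)|\leq\sum_{\mu<\l}|y_\mu|\,d_{\mu\nu}(q)
\leq S\,d_{\l\nu}(q).
$$
By \eqref{occurs} we have $d_{\l\nu}(q)>0$ for $\nu\leq\l$. This proves the
theorem. \qed

\medskip
We record what this gives for Haglund's polynomials.

\begin{Cor}
Let $A$ be the constant of Theorem \ref{main} for the root system $A_n$. Let
$\nu\leq\l$ be partitions of the same size with at most $n+1$ parts, and let
$H(q)$ be the coefficient of $s_\nu$ in $J_\l(q,q^k)/(1-q)^{|\l|}$, where $k>A$
is an integer.
\begin{enumerate}
\item[(i)] $H(q)>0$ for all $q\in(0,1)$ such that $q^{k-A}\leq(1-q)^A$.
\item[(ii)] The term of lowest degree in $H(q)$ is the term of lowest degree in
$d_{\l\nu}(q)$. In particular, its coefficient is positive.
\end{enumerate}
\end{Cor}
\begin{proof}
We have $H(q)=K_{\l\nu}(q,q^k)\prod_s(1-q^{a(s)+k(l(s)+1)})/(1-q)$, where $s$
runs over the cells of $\l$ and $a(s)$, $l(s)$ are the arm and leg lengths. The
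product is positive for $0<q<1$ and equals $1$ at $q=0$. Part (i) is therefore
Theorem \ref{main} with $\tau=q^k$. The same theorem shows that
$K_{\l\nu}(q,q^k)/d_{\l\nu}(q)$ tends to $1$ as $q\to0$, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{dual}}
Put $Z=Z(q,t)$. By Lemma \ref{pos} we can write
$C_\l=\sum_{\mu\preceq\l}x_\mu\E_\mu$. Comparing the coefficients of $\d_\mu$, we
get
$$
x_\mu=L_{\mu\l}-\sum_{\mu\prec\nu\preceq\l}x_\nu a_{\nu\mu}\ .
$$
We prove by descending induction on $\mu$ that
\begin{equation}\label{final}
(2-Z)L_{\mu\l}\leq x_\mu\leq L_{\mu\l}\ .
\end{equation}
For $\mu\prec\nu\preceq\l$, the induction hypothesis and \eqref{mono} give
$0\leq x_\nu\leq L_{\nu\l}\leq L_{\mu\l}$. Since $a_{\mu\mu}=1$, Proposition
\ref{sum} then implies
$$
0\leq\sum_{\mu\prec\nu\preceq\l}x_\nu a_{\nu\mu}\leq(Z-1)L_{\mu\l}\ ,
$$
and \eqref{final} follows. At $q=0$ we have $x_\mu=L_{\mu\l}$. As $\E_\mu$ and
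$E_\mu(q,t)$ differ by a positive factor independent of $q$, this is the first
assertion of the theorem.

Now let $\mu\leq\l$ be dominant. By \eqref{satake} and the equality
$c_{\mu_-}=1$ in the proof of Lemma \ref{symm}, the coefficient of $P_\mu(q,t)$
in $\chi_\l$ is $t^{\hgt(\l-\mu)}$ times the coefficient of $\E_{\mu_-}$ in
$C_{\l_-}$. The second assertion is therefore a special case of \eqref{final}.
\qed

\end{document}
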